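\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\inner}[2]{\langle #1,#2\rangle}
\newcommand{\lv}{\vec{\lambda}_2^{v*}}
\newcommand{\led}{\vec{\lambda}_2^{e*}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\cp}{cap}

\title{A Short Proof of Optimal Cheeger Inequalities\\ for Directed Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the two Cheeger inequalities for directed graphs of Lau, Tung and
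Wang~\cite{LTW23}, in a stronger form.

The first result compares the vertex expansion $\vec\psi(G)$ of a directed graph of maximum
degree $\Delta$ with its vertex-capacitated reweighted second eigenvalue:
\[
\lv \lesssim \vec\psi(G) \lesssim \sqrt{\lv\cdot\log\Delta}.
\]

The second result compares the edge conductance $\vec\phi(G)$ with the edge-capacitated
reweighted second eigenvalue:
\[
\led \lesssim \vec\phi(G) \lesssim \sqrt{\led}.
\]

The original bounds have $\log(\Delta/\vec\psi)$ and $\log(1/\vec\phi)$ under the square roots,
and it was asked whether they can be improved to the above. Both results follow from the same
argument, which applies the max-flow min-cut theorem to a random hyperplane cut and then uses
the Cauchy--Schwarz inequality. It needs no dimension reduction theorem, no asymmetric ratio
and no threshold rounding.
\end{abstract}

\section{Introduction}

For an undirected graph $G$, Cheeger's inequality~\cite{Che70,AM85,Alo86} says that the edge
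conductance $\phi(G)$ and the second eigenvalue $\lambda_2$ of the normalized Laplacian
determine each other up to a square root:
\begin{equation}\label{e:Cheeger}
\lambda_2/2 \le \phi(G)\le\sqrt{2\lambda_2}.
\end{equation}
Vertex expansion obeys a similar inequality, with an extra $\log\Delta$ under the root, once
$\lambda_2$ is maximized over reweightings of the edges~\cite{OZ22,KLT22,JPV22}. This maximum
is the reweighted eigenvalue of Boyd, Diaconis and Xiao~\cite{BDX04}.

Lau, Tung and Wang~\cite{LTW23} carried both inequalities over to directed graphs by maximizing
over \emph{Eulerian} reweightings. Their proof has several stages, and one of them costs an
additional logarithm of the inverse expansion. In this paper we show that performing two of
their steps in the opposite order makes most of the stages unnecessary, and also eliminates
that logarithm.

\subsection{Our Results}

Let $G=(V,E)$ be a directed graph with at least two vertices. For $S\subseteq V$, we write
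$\overline S$ for its complement, $\delta^+(S)$ for the set of edges from $S$ to $\overline S$,
and $\partial^+(S)$ for the set of heads of these edges. For $A:E\to\R_{\ge0}$, we write
$d_A^+(v)$ and $d_A^-(v)$ for the weighted outdegree and indegree of $v$. We call $A$ a
\emph{circulation}, or an Eulerian reweighting, if $d_A^+=d_A^-$. Its Laplacian is
$L_A:=\diag(d_A^+)-\frac12(A+A^T)$, where $A$ is viewed as a matrix that vanishes outside $E$.
The two definitions below are from~\cite{LTW23}.

\subsubsection{Cheeger Inequality for Directed Vertex Expansion}

\begin{definition}[Vertex Expansion and Its Reweighted Eigenvalue]\label{def:vertex}
Suppose $G$ has a self-loop at every vertex. For $\pi:V\to\R_{>0}$ and $\Pi:=\diag(\pi)$, let
\[
\vec\psi(G):=\min_{\emptyset\ne S\subsetneq V}
\frac{\min\{\pi(\partial^+(S)),\pi(\partial^+(\overline S))\}}{\min\{\pi(S),\pi(\overline S)\}}
\quad\text{and}\quad
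\lv(G):=\max_A\lambda_2\big(\Pi^{-1/2}L_A\Pi^{-1/2}\big),
\]
where $A$ ranges over the circulations with $d_A^+=d_A^-=\pi$.
\end{definition}

\begin{theorem}[Cheeger Inequality for Directed Vertex Expansion]\label{thm:vertex}
Every vertex-weighted directed graph $G$ with maximum unweighted total degree $\Delta$ satisfies
\[
\tfrac12\lv(G)\le\vec\psi(G)\le16\sqrt{\lv(G)\cdot\ln(2\Delta)}.
\]
\end{theorem}

As usual in asymptotic bounds, we read $\log x$ as $\max\{1,\ln x\}$. Since
$\lv/2\le\vec\psi\le1$, we have
$\ln(2\Delta)\lesssim\log(\Delta/\vec\psi)\lesssim\log(\Delta/\lv)$, so this contains
\cite[Theorem~1.3]{LTW23}. The remaining factor $\log\Delta$ is needed already for undirected
graphs~\cite{KLT22}.

\subsubsection{Cheeger Inequality for Directed Edge Conductance}

\begin{definition}[Edge Conductance and Its Reweighted Eigenvalue]\label{def:edge}
Let $w:E\to\R_{\ge0}$ have positive\footnote{Positivity of $\pi$ and $d_w$ is implicit
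in~\cite{LTW23}, as $\Pi^{-1/2}$ and $D^{-1/2}$ must exist.} total degrees $d_w:=d_w^++d_w^-$.
With $D:=\diag(d_w)$, let
\[
\vec\phi(G):=\min_{\emptyset\ne S\subsetneq V}
\frac{\min\{w(\delta^+(S)),w(\delta^+(\overline S))\}}{\min\{d_w(S),d_w(\overline S)\}}
\quad\text{and}\quad
\led(G):=\max_A\lambda_2\big(D^{-1/2}L_AD^{-1/2}\big),
\]
where $A$ ranges over the circulations with $A\le w$.
\end{definition}

\begin{theorem}[Cheeger Inequality for Directed Edge Conductance]\label{thm:edge}
Every edge-weighted directed graph $G$ satisfies
\[
\tfrac12\led(G)\le\vec\phi(G)\le\sqrt{32\,\led(G)}.
\]
\end{theorem}

Since $1\le\log(1/\vec\phi)\lesssim\log(1/\led)$, this contains \cite[Theorem~1.8]{LTW23}.
It differs from \eqref{e:Cheeger} only in the constant. The square root is needed for the
directed cycle on $n$ vertices, where $\vec\phi\asymp1/n$ and $\led\asymp1/n^2$. The two
theorems settle the first open problem in \cite[Section~6]{LTW23}, which asks for the tight
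form of these inequalities.

\subsection{Techniques}\label{sec:techniques}

Like the proof in~\cite{LTW23}, ours starts with an embedding $f:V\to\R^k$ whose energy
$\sum_{uv}A(uv)\norm{f(u)-f(v)}^2$ is small for every feasible circulation $A$. To reach a cut,
one has to \emph{project} from $\R^k$ to $\R$, and to \emph{square} in order to pass from
$\ell_2^2$ to $\ell_1$.

In~\cite{LTW23} the projection comes first. It multiplies the squared length of each edge $e$ by
the square of a Gaussian $Z_e$, and the best circulation may then move to the edges where $Z_e$
is large. To control this, they use the asymmetric ratio of the graph, bound it in terms of
expansion, derive a ``large optimal property'' from Hoffman's circulation theorem, and prove a
dimension reduction theorem following~\cite{JPV22}. They then square, take a linear programming
dual, and analyze threshold rounding for four functions built from the dual solution. For edge
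conductance, the logarithm lost in their projection step cannot be
avoided~\cite[Remark~3.12]{LTW23}.

We square first, replacing $f(v)$ by $\norm{f(v)}f(v)$, and project afterwards. An edge $e=uv$
then has length at most
\[
\norm{f(u)-f(v)}\ \cdot\ |Z_e|\big(\norm{f(u)}+\norm{f(v)}\big),
\]
and we apply Cauchy--Schwarz with the product split as displayed. The first factor gives the
energy of the \emph{unprojected} embedding, which is small for every circulation. The Gaussians
all go to the second factor, where it is enough to bound the circulation by the capacities. So
it no longer matters how the circulation depends on the projection. The only other ingredient is
a circulation of large $\ell_1$ length, which we get by averaging two flows in opposite
directions.

\subsection{Related Work}

The tools used here are all known. What is new, to our knowledge, is the way of combining them
just described, and the resulting bounds.

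\medskip\noindent{\bf Flows and Reweighted Eigenvalues}:
The closest work besides~\cite{LTW23} is its sequel~\cite{LTW24}; see also Tung's
thesis~\cite{Tun25}. The sequel shows that max-flow min-cut can be used to recover the
Cheeger-type inequality, and gives an almost linear time algorithm, still with the factor
$\log(1/\vec\phi)$. The idea of routing flow in both directions to obtain a circulation is taken
from there and from Louis's directed cut-matching game~\cite{Lou10}, and we claim no novelty for
Lemma~\ref{lem:flow}. Choosing sources and sinks by a random projection goes back
to~\cite{KRV06,AK07}. Flows by themselves only replace the threshold rounding. Our main saving
is the removal of the dimension reduction theorem and of the lemmas that support it.

\medskip\noindent{\bf Extrapolation of Poincar\'e Inequalities}:
The map $x\mapsto\norm{x}x$ is a vector-valued Mazur map. Using such a map, with a suitable
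centering and H\"older's inequality, to change the exponent in a Poincar\'e inequality is
Matou\v{s}ek's extrapolation argument~\cite{Mat97}, extended to vectors in~\cite{Che16,dLdS21}.
In those works the edge weights are fixed, whereas here they depend on the function.

\medskip\noindent{\bf Gaussian Projection}:
Our factor $\log\Delta$ comes from the maximum of $\Delta$ Gaussians, as it does for undirected
vertex expansion in~\cite{LRV13,KLT22}. Section~3.4.1 of~\cite{LTW23} explains that the method
of those papers breaks down for directed graphs because the dual program has negative terms.
That dual program does not appear in our proof.

\section{Preliminaries}

We write $a\lesssim b$ if $a\le Cb$ for an absolute constant $C$, and $a\asymp b$ if also
$b\lesssim a$. A weight function applied to a set means the sum over that set.

\subsubsection*{Directed Graphs}

The following notation lets us treat the two theorems together. A \emph{flow} is any function
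$F:E\to\R_{\ge0}$.
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{l|c|c}
 & vertex case & edge case\\\hline
vertex weight $\mu$ & $\pi$ & $d_w$\\
cut capacity $\cp(S)$ & $\pi(\partial^+(S))$ & $w(\delta^+(S))$\\
a flow $F$ is \emph{feasible} if & $d_F^-\le\pi$ & $F\le w$\\
expansion $\theta$ & $\vec\psi(G)$ & $\vec\phi(G)$\\
reweighted eigenvalue $\lambda$ & $\lv(G)$ & $\led(G)$
\end{tabular}
\end{center}
In both cases, $\theta$ is the minimum of $\cp(S)/\min\{\mu(S),\mu(\overline S)\}$ over
$\emptyset\ne S\subsetneq V$. Let $\cA$ be the set of feasible circulations, which is compact
and convex.

\subsubsection*{Spectral Graph Theory}

For a circulation $A$ we have $x^TL_Ax=\frac12\sum_{uv\in E}A(uv)(x(u)-x(v))^2$. In the vertex
case, any $A\in\cA$ can be brought to $d_A^+=d_A^-=\pi$ by adding weight to the self-loops, and
this leaves $L_A$ unchanged. So in both cases the Rayleigh quotient formula for $\lambda_2$ gives
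\begin{equation}\label{e:Rayleigh}
\lambda=\max_{A\in\cA}\,\min_{x\in X}\,x^TL_Ax,
\quad\text{where}\quad
X:=\Big\{x\in\R^V:\sum_v\mu(v)x(v)=0,\ \sum_v\mu(v)x(v)^2=1\Big\}.
\end{equation}

\subsubsection*{Minimax and Max-Flow Min-Cut}

The proof uses two textbook theorems.

\begin{theorem}[Von Neumann's Minimax Theorem]\label{thm:minimax}
If $P,Q$ are nonempty compact convex subsets of Euclidean spaces and $B$ is bilinear, then
$\max_{p\in P}\min_{q\in Q}B(p,q)=\min_{q\in Q}\max_{p\in P}B(p,q)$.
\end{theorem}

\begin{theorem}[Max-Flow Min-Cut with Supplies and Demands~\cite{Gal57}]\label{thm:Gale}
In either case, if $b:V\to\R$ satisfies $b(V)=0$ and $b(S)\le\cp(S)$ for all $S\subseteq V$,
then there is a feasible flow $F$ with $d_F^+-d_F^-=b$.
\end{theorem}

The edge case is the usual statement, and the vertex case reduces to it by splitting vertices.
For each $v$, add a node $v'$ with $b(v')=0$ and an edge $v'v$ of capacity $\pi(v)$, and replace
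each $uv\in E$ by an edge $uv'$ of infinite capacity. If a set $U$ of nodes has finite outgoing
capacity and $S=U\cap V$, then $v'v$ leaves $U$ for every $v\in\partial^+(S)$. Hence that
capacity is at least $\cp(S)\ge b(S)=b(U)$, as required.

\subsubsection*{Gaussian Random Variables}

A standard Gaussian $Z$ has $\E|Z|=0.797\ldots\ge1/\sqrt2$ and $\E e^{Z^2/4}=\sqrt2$. By
Jensen's inequality, any $m\le\Delta$ standard Gaussians, independent or not, satisfy
\begin{equation}\label{e:max}
\E\max_{i\le m}Z_i^2\le4\ln\sum_{i\le m}\E e^{Z_i^2/4}\le4\ln(2\Delta).
\end{equation}

\section{Cheeger Inequalities for Directed Graphs}

The easy directions are in Section~\ref{sec:easy}. Section~\ref{sec:sdp} turns the eigenvalue
into an embedding, and Section~\ref{sec:flow} turns the expansion into circulations.
Section~\ref{sec:hard} tests one against the other to prove the hard directions.
Section~\ref{sec:algorithm}, which is not needed for the theorems, extracts a rounding algorithm.

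\subsection{Easy Directions}\label{sec:easy}

\begin{proposition}[Easy Directions]\label{prop:easy}
In both cases, $\lambda\le2\theta$.
\end{proposition}

\begin{proof}
Let $A\in\cA$ and $\emptyset\ne S\subsetneq V$. The vector $x:=\one_S-\mu(S)/\mu(V)$ has
$\sum_v\mu(v)x(v)=0$ and
$\sum_v\mu(v)x(v)^2=\mu(S)\mu(\overline S)/\mu(V)\ge\frac12\min\{\mu(S),\mu(\overline S)\}$.
Since $A$ is a circulation and is feasible,
\[
x^TL_Ax=\tfrac12\big(A(\delta^+(S))+A(\delta^+(\overline S))\big)=A(\delta^+(S))\le\cp(S).
\]
Now normalize $x$ and use \eqref{e:Rayleigh}.
\end{proof}

\subsection{Semidefinite Programs}\label{sec:sdp}

We take the same optimal embedding as in~\cite{LTW23}, and translate it so that it will have
mean zero after squaring.

\begin{lemma}[Centered Embedding]\label{lem:embedding}
There are $k\ge1$ and $f:V\to\R^k$ such that
\begin{enumerate}
\item[(i)] $\sum_{uv\in E}A(uv)\norm{f(u)-f(v)}^2\le2\lambda$ for every $A\in\cA$,
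\item[(ii)] $\sum_v\mu(v)\norm{f(v)}^2=1$,
\item[(iii)] $\sum_v\mu(v)\norm{f(v)}f(v)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Apply Theorem~\ref{thm:minimax} to $\operatorname{tr}(L_AM)$, with $A\in\cA$ and $M$ in the
convex hull of $\{xx^T:x\in X\}$. By \eqref{e:Rayleigh}, there are $x_1,\dots,x_k\in X$ and
probabilities $p_1,\dots,p_k$ with $\sum_ip_i\,x_i^TL_Ax_i\le\lambda$ for all $A\in\cA$. Thus
$f_0(v):=(\sqrt{p_i}\,x_i(v))_{i=1}^k$ satisfies (i), (ii) and $\sum_v\mu(v)f_0(v)=0$.

Let $c\in\R^k$ minimize $\sum_v\mu(v)\norm{f_0(v)-c}^3$. The gradient vanishes at $c$, which
says exactly that $f_0-c$ satisfies (iii). The translation preserves (i), and
$\sum_v\mu(v)\norm{f_0(v)-c}^2=1+\mu(V)\norm{c}^2\ge1$. Scaling $f_0-c$ down therefore restores
(ii) while keeping (i) and (iii).
\end{proof}

\subsection{Circulations from Expansion}\label{sec:flow}

\begin{lemma}[Circulation of Large $\ell_1$ Length]\label{lem:flow}
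For every $g:V\to\R$ with $\sum_v\mu(v)g(v)=0$, there is $A\in\cA$ with
\[
\sum_{uv\in E}A(uv)\,|g(u)-g(v)|\ge\frac\theta2\sum_v\mu(v)|g(v)|.
\]
\end{lemma}

\begin{proof}
Let $T:=\{v:g(v)>0\}$ and
\begin{equation}\label{e:demand}
b(v):=\theta\,\mu(v)\Big(\one_T(v)-\frac{\mu(T)}{\mu(V)}\Big).
\end{equation}
Then $b(V)=0$ and $|b|\le\theta\mu$, so every $S\subseteq V$ has
$|b(S)|=|b(\overline S)|\le\theta\min\{\mu(S),\mu(\overline S)\}\le\cp(S)$.
Theorem~\ref{thm:Gale} gives feasible flows $F_1$ and $F_2$ with net outflows $b$ and $-b$.
Each $F\in\{F_1,F_2\}$ satisfies
\[
\sum_{uv\in E}F(uv)\,|g(u)-g(v)|\ge\Big|\sum_{uv\in E}F(uv)\big(g(u)-g(v)\big)\Big|
=\Big|\sum_vb(v)g(v)\Big|.
\]
As $g$ has mean zero, the right side equals
$\theta\sum_{v\in T}\mu(v)g(v)=\frac\theta2\sum_v\mu(v)|g(v)|$. The average $A:=(F_1+F_2)/2$
obeys the same bound, and it is a feasible circulation.
\end{proof}

\subsection{Hard Directions}\label{sec:hard}

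\begin{proof}[Proof of Theorem~\ref{thm:vertex} and Theorem~\ref{thm:edge}]
By Proposition~\ref{prop:easy}, only the upper bounds on $\theta$ remain. Take $f$ from
Lemma~\ref{lem:embedding} and a standard Gaussian vector $z\in\R^k$, and set
\[
h(v):=\norm{f(v)}\,f(v)\qquad\text{and}\qquad g(v):=\inner{z}{h(v)}.
\]
For each edge $uv$, let $Z_{uv}$ be the inner product of $z$ with the unit vector in the
direction of $h(u)-h(v)$, or with any fixed unit vector if $h(u)=h(v)$. This is a standard
Gaussian. The identity
$h(u)-h(v)=\norm{f(u)}\big(f(u)-f(v)\big)+\big(\norm{f(u)}-\norm{f(v)}\big)f(v)$
and the triangle inequality give
\begin{equation}\label{e:edge}
|g(u)-g(v)|=|Z_{uv}|\,\norm{h(u)-h(v)}
\le\norm{f(u)-f(v)}\cdot|Z_{uv}|\big(\norm{f(u)}+\norm{f(v)}\big).
\end{equation}

\medskip\noindent{\bf Capacities}:
Let $E(v)$ be the set of non-loop edges entering or leaving $v$. Every $A\in\cA$ satisfies
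\begin{equation}\label{e:W}
\sum_{e\in E(v)}A(e)Z_e^2\le W(v):=
\begin{cases}
2\pi(v)\max_{e\in E(v)}Z_e^2&\text{in the vertex case,}\\[2pt]
\sum_{e\in E(v)}w(e)Z_e^2&\text{in the edge case,}
\end{cases}
\end{equation}
where an empty maximum is zero. Moreover $\E W(v)\le K\mu(v)$, with $K:=8\ln(2\Delta)$ in the
vertex case by \eqref{e:max}, and with $K:=1$ in the edge case.

\medskip\noindent{\bf Cauchy--Schwarz}:
Fix $z$. By (iii) we have $\sum_v\mu(v)g(v)=0$, so Lemma~\ref{lem:flow} provides a circulation
$A\in\cA$ for $g$. Self-loops contribute nothing to its length, so with sums over non-loop edges,
\begin{align}
\frac\theta2\sum_v\mu(v)|g(v)|
&\le\sum_{uv}A(uv)\,|g(u)-g(v)|\notag\\
&\le\sqrt{\sum_{uv}A(uv)\norm{f(u)-f(v)}^2}\cdot
\sqrt{2\sum_{uv}A(uv)Z_{uv}^2\big(\norm{f(u)}^2+\norm{f(v)}^2\big)}\notag\\
&\le2\sqrt{\lambda\sum_vW(v)\norm{f(v)}^2}.\label{e:main}
\end{align}
The second line uses \eqref{e:edge}, Cauchy--Schwarz and $(a+a')^2\le2(a^2+a'^2)$. The third
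uses (i) and \eqref{e:W}.

\medskip\noindent{\bf Expectation}:
Neither end of \eqref{e:main} involves $A$, and we average over $z$. Since
$\E|g(v)|\ge\norm{h(v)}/\sqrt2=\norm{f(v)}^2/\sqrt2$, the left end has expectation at least
$\theta/(2\sqrt2)$ by (ii). By concavity of the square root and (ii), the right end has
expectation at most $2\sqrt{K\lambda}$. Therefore $\theta\le\sqrt{32K\lambda}$, and the two
values of $K$ give the two theorems.
\end{proof}

\subsection{Rounding Algorithm}\label{sec:algorithm}

The proof in~\cite{LTW23} also finds a sparse cut, and so does ours. The embedding $f$ comes from
a semidefinite program followed by a convex minimization. Given $f$ and a target $t$, sample $z$,
let $T:=\{v:\inner{z}{f(v)}>0\}$, and define $b$ by \eqref{e:demand} with $t$ in place of
$\theta$. Then try to route $b$ and $-b$, using one maximum flow computation for each.

\begin{proposition}[Rounding by Two Maximum Flows]
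If $t>\sqrt{128K\lambda}$, then with probability more than $1/8$ one of the two attempts fails,
and its minimum cut gives a set $S$ with $\cp(S)<t\cdot\min\{\mu(S),\mu(\overline S)\}$.
\end{proposition}

\begin{proof}
The minimum cut of a failed attempt gives a set $S$ violating the hypothesis of
Theorem~\ref{thm:Gale}, so $\cp(S)<|b(S)|\le t\min\{\mu(S),\mu(\overline S)\}$. Let $\mathcal E$
be the event that both attempts succeed. On $\mathcal E$, the proofs of Lemma~\ref{lem:flow} and
of \eqref{e:main} apply with $t$ in place of $\theta$. If $\Pr[\mathcal E]\ge7/8$, then by
Cauchy--Schwarz,
\[
\E\big[\one_{\mathcal E}\,|g(v)|\big]\ge\E|g(v)|-\sqrt{\tfrac18\,\E[g(v)^2]}
\ge\frac{\norm{f(v)}^2}{2\sqrt2}.
\]
Multiplying \eqref{e:main} by $\one_{\mathcal E}$ and taking expectations gives
$t/(4\sqrt2)\le2\sqrt{K\lambda}$, contrary to the choice of $t$.
\end{proof}

\section{Concluding Remarks}

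Up to constant factors, directed graphs satisfy the same Cheeger inequalities as undirected
graphs, for both edge conductance and vertex expansion. In particular, every directed graph of
conductance $\vec\phi$ contains a circulation $A\le w$ whose spectral gap, normalized by the
original degrees, is at least $\vec\phi^{\,2}/32$.

The improved Cheeger inequalities in \cite[Section~4.3]{LTW23}, which involve the $k$-th
reweighted eigenvalue, also lose a logarithm of the asymmetric ratio through dimension reduction.
We have not treated them, and it would be interesting to know whether that loss can be avoided
in the same way.

\end{document}
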